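\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\LO}{\mathcal{L}_n}
\newcommand{\cD}{\check{D}}
\newcommand{\cH}{\check{H}}
\newcommand{\cI}{\check{\mathcal{I}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cen}[1]{\bigl[#1\bigr]_0}

\title{Fluctuations of epidemics on random intersection graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

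\begin{document}
\maketitle

\begin{abstract}
We study the final size of a stochastic SIR epidemic, with arbitrary infectious period distribution, on a random intersection graph. Ball, Sirl and Trapman proved a law of large numbers for the size of a large outbreak when the weights of individuals and cliques have finite means. We find the next term under the same assumptions. If both weights have finite variance, the final size obeys a central limit theorem with an explicit variance. Otherwise the correction is of larger order. We identify this order for every pair of weight distributions and show that the correction is asymptotically an explicit linear function of the weights, so that regularly varying tails give stable limits. These results follow from a central limit theorem for graphs with prescribed degrees and clique sizes. We also prove the extension to the bipartite configuration model that was anticipated by Ball, Sirl and Trapman, together with its second-order version.
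\end{abstract}

\section{Introduction}

In the classical SIR (Susceptible $\to$ Infectious $\to$ Recovered) epidemic, any two individuals are equally likely to meet. Its final size is described by three results: a threshold theorem, a law of large numbers for the size of a large outbreak, and a central limit theorem \cite{ST}. All three are known for populations divided into households \cite{BMST} and, when degrees are bounded, for configuration model networks \cite{Ball}. In a random intersection graph, an individual belongs to several overlapping cliques and may infect anyone in them. Epidemics on these graphs were analysed in \cite{BDLL} for constant weights and a constant infectious period. Ball, Sirl and Trapman \cite{BST} allowed arbitrary weights with finite means and an arbitrary infectious period, and proved the first two of the three results.

The purpose of this paper is to supply the third. We go beyond \cite{BST} in three ways. First, we determine the second-order behaviour of the final size in their model, with no further assumption. It is Gaussian on the scale $\sqrt n$ if the weights have finite variances, and is of larger order in all other cases. Secondly, we prove a central limit theorem when the degrees, clique sizes and infectious periods are prescribed. If an infective makes contacts separately in each of its cliques, this theorem needs only first moments. Thirdly, we treat the configuration model version of the graph \cite{Newman}, for which the limit theorems of \cite{BST} were left open in Section~6 of that paper.

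The closest earlier work is as follows. Ball \cite{Ball} proved a central limit theorem for epidemics with general infectious period on configuration model graphs, in which all cliques have size two, assuming bounded degrees. When every contact transmits infection, a large outbreak is a giant component. Its size is known to be asymptotically normal for the intersection graph with constant weights \cite{DH} (see also \cite{SZ}), for the configuration model \cite{BR,Janson}, with the variance found in \cite{BN}, for rank-one graphs with two moments \cite{Clancy}, and for inhomogeneous graphs with bounded kernels \cite{MS}. Laws of large numbers are proved in \cite{HKV} for the giant component of configuration model intersection graphs, and in \cite{BBN} for epidemics among overlapping households and workplaces of fixed sizes. We know of no earlier fluctuation result for epidemics on random intersection graphs with a random infectious period. The difficulty is that one infectious period acts in several cliques at once, so the local epidemics are dependent.

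Like Scalia-Tomba \cite{ST} and Janson and Luczak \cite{JL}, we locate the end of an exploration at a zero of a nearly deterministic process, and like Bollob\'as and Riordan \cite{BoR} we obtain normality from a martingale. The branching processes are those of \cite{BST}. The new ingredient is the martingale itself. It comes from applying the fixed point equation for the final size to the unexplored part of the graph, and its variance telescopes.

Section~\ref{s:model} defines the models and Section~\ref{s:results} states the results. Section~\ref{s:local} concerns the fixed point equation, and Section~\ref{s:proofs} contains the proofs. Section~\ref{s:ext} discusses what is left open. The variance is calculated in the Appendix.

\section{Random intersection graphs and the epidemic model}\label{s:model}

\subsection{Notation}

We write $\mathcal P(x)$ for the Poisson law with mean $x$, $\mathcal{MP}(X)$ for the mixed Poisson law, and $\tilde X$ for the size-biased version of $X$. Also $\cen{X}=X-\E X$ and $\pi(f)=\int f\,d\pi$. The arrow $\Rightarrow$ denotes convergence in distribution, and whp means with probability tending to one. The letters $c,C$ denote positive constants that may change from line to line. A quantity is $O^*(t)$ if its absolute value is at most $Ct(\log n)^C$.

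Besides the inequalities of Azuma, Chernoff and Doob, we use two standard facts. The first is Markov's inequality for a polynomial $P$ of degree at most $m$:
\begin{equation}\label{markov}
\sup_{[a,b]}|P'|\le \frac{2m^2}{b-a}\sup_{[a,b]}|P|.
\end{equation}
The second is the martingale central limit theorem (Section~3.2 of \cite{HH}). If martingales start at zero, have increments that are uniformly $o(\sqrt n)$, and have conditional variances summing to $n\sigma^2+o_p(n)$ for a constant $\sigma^2$, then their final values divided by $\sqrt n$ converge in distribution to $N(0,\sigma^2)$.

\subsection{Random intersection graphs}

\emph{Model F (fixed data).} Individual $i\le n$ has $d_i\ge0$ \emph{stubs} and infectious period $x_i\in[0,\infty]$. Clique $j$ has $h_j\ge1$ \emph{seats}, and $N=\sum_id_i=\sum_jh_j$. Stubs are paired with seats uniformly at random. The data depend on $n$ and satisfy the following condition.
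\begin{itemize}
\item[(A)] The empirical law of $(d_i,x_i)$ converges weakly to the law of a pair $(D,\I)$, and $N/n\to\mu=\E D\in(0,\infty)$. The size of the clique containing a uniformly chosen seat converges in distribution to a finite random variable $\cH+1$.
\end{itemize}
Let $(\cD+1,\cI)$ have the law of $(D,\I)$ biased by $D$, and put $s_n=(\sum_id_i^2)^{1/2}$. By (A) the degrees are uniformly integrable, so $s_n=o(n)$.

In the next two models the infectious periods $\I_1,\I_2,\dots$ are independent copies of a random variable $\I$ with values in $(0,\infty]$, and are independent of the graph.

\emph{Model P (Poisson).} This is the model of \cite{BST}. There are $n$ individuals and $\lfloor\alpha n\rfloor$ cliques, with independent nonnegative weights $A_i$ and $B_j$ distributed as $A$ and $B$, where $\mu=\E A=\alpha\E B\in(0,\infty)$. Given the weights, $i$ has a $\mathcal P(A_iB_j/(\mu n))$ number of seats in $j$, independently for different pairs. We let $D$ be $\mathcal P(A)$ given $A$, and $H$ be $\mathcal P(B)$ given $B$. Then $\cD\sim\mathcal{MP}(\tilde A)$ and $\cH\sim\mathcal{MP}(\tilde B)$.

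\emph{Model C (configuration).} This is the model of Section~6 of \cite{BST}. The degrees $D_i$ and clique sizes $H_j$ are independent copies of $D$ and $H$, which have finite positive means. Cliques are added until there are $N=\sum_{i\le n}D_i$ seats, the last clique being cut short if necessary, and the pairing is uniform. Here $\cH+1=\tilde H$ and $\alpha=\E D/\E H$. To state results for both models together, we put $A=D$, $A_i=D_i$, $B=H$ and $B_j=H_j$ in Model~C.

Given the degrees, clique sizes and infectious periods, both models are instances of Model~F, once empty cliques are discarded. For Model~P this is because the conditional probability of a matrix $(m_{ij})$ of seat numbers is proportional to $1/\prod m_{ij}!$, as it is under uniform pairing.

\subsection{SIR epidemics}

Each seat sends an \emph{arrow} to each other seat of its clique, independently, with probability $1-e^{-x}$, where $x$ is the infectious period of its occupant. Two individuals may share more than one pair of seats, so there are two ways of turning arrows into contacts.
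\begin{itemize}
\item Under the \emph{multiple rule}, $i$ contacts $i'$ if some seat of $i$ sends an arrow to some seat of $i'$.
\item Under the \emph{simple rule}, only the first pair of seats of $i$ and $i'$ that lie in a common clique, in lexicographic order, is consulted.
\end{itemize}
The simple rule gives the epidemic of \cite{BST}, in which an infective meets each neighbour at rate one. The initial infective is chosen uniformly at random. The set $\R=\R^{(n)}$ of individuals ever infected consists of those reachable from it by a chain of contacts. We call $\LO=\{|\R|\ge\log n\}$ a \emph{large outbreak}.

\section{Main results and heuristics}\label{s:results}

\subsection{Early stages of an epidemic}

A \emph{typical clique} has one distinguished seat and $\cH$ other seats. Their occupants have $\cD_k$ further cliques and infectious periods $\cI_k$, where the pairs $(\cD_k,\cI_k)$ are independent copies of $(\cD,\cI)$. The \emph{litter} is the set of other seats reachable by arrows from the distinguished one. Let $m(x)$ be its mean size when the distinguished seat has infectious period $x$.

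The forward branching process $\mathcal Z^f$ starts from an ancestor with attributes $(D,\I)$. Each individual is the distinguished occupant of its $D$ or $\cD_k$ further cliques, which are independent typical cliques, and its children are the members of their litters. Let $\rho$ be the survival probability and $|\mathcal Z^f|$ the total progeny. The threshold parameter is
\[
R_*=\E[\cD\,m(\cI)]\in[0,\infty].
\]

\subsection{Final outcome of an epidemic}\label{s:final}

In a typical clique, let $\mathcal S$ be the set of other seats from which the distinguished seat can be reached. Put
\[
g(u)=\E\bigl[u^{\cD}\bigr],\qquad \Psi(u)=\E\bigl[u^{\sum_{k\in\mathcal S}\cD_k}\bigr]\qquad(0\le u\le1).
\]
Thus $\Psi$ is the offspring generating function of the backward branching process of \cite{BST}, counted by cliques. Let $w$ be its smallest fixed point. The survival probability of the backward process is $\rho^b=1-\E[w^D]$. We write $g_n,\Psi_n,w_n,\rho_n^b$ for the same quantities computed from the empirical laws in (A).

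For the rest of this subsection suppose that $R_*>1$ and $\Psi(0)>0$. The second condition fails only if $\cD\ge1$, $\cH\ge1$ and $\cI=\infty$ almost surely. In particular it holds in Model~P.

We give seats \emph{types}. A seat of type $(x,0)$ is \emph{exposed}, meaning that its occupant is infected from outside the clique. A seat of type $(x,1)$ is \emph{sheltered}. In both cases $x$ is the infectious period. Let $\pi_u$ be the law of the type that equals $(\cI,1)$ with conditional probability $u^{\cD}$ and equals $(\cI,0)$ otherwise. In a clique of $h$ seats with independent types of law $\pi_w$, let $U_h$ be the number of seats that are neither exposed nor reachable from an exposed seat. This is the number of survivors of a standard epidemic in a closed group. Define
\begin{gather*}
v(h)=\E U_h,\qquad \psi(y)=\E[U_{\cH+1}\mid\text{a given seat has type }y],\qquad \bar\psi=\pi_w(\psi),\\
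\theta=\frac1{1-\Psi'(w)},\qquad \chi(x)=\frac{\psi(x,1)-\psi(x,0)}{w},
\end{gather*}
and the following functions of $(d,x)$:
\begin{align*}
\gamma&=1+\theta d\,(\chi(x)-1),&\beta&=\gamma-\theta\chi(x),\\
\zeta&=\gamma w^d+\theta\psi(x,0),&\varphi&=\gamma w^d+\theta d\,(\psi(x,0)-\bar\psi).
\end{align*}
The asymptotic variance for fixed data is
\begin{equation}\label{sigma}
\begin{split}
\sigma^2={}&\mu\theta^2\,\E\biggl[\frac{\Var(U_{\cH+1}\mid\cH)}{\cH+1}\biggr]-\mu\Var\zeta(\cD+1,\cI)\\
&+\E\Bigl[w^D\bigl\{D\beta(D,\I)^2-(D-1)(1-w^D)\gamma(D,\I)^2\bigr\}\Bigr].
\end{split}
\end{equation}

The reason why \eqref{sigma} needs no second moments is that, in a large outbreak, individuals of high degree and members of big cliques are almost certain to be infected. Once the data are given, they add little randomness. When the data are random, however, they move the centring $n\rho_n^b$. To describe this effect, put
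\begin{align*}
\kappa'&=\theta g(w),&\lambda&=\theta(\bar\psi-\psi(0,0))&&\text{in Model P},\\
\kappa'&=\theta wg(w),&\lambda&=\kappa'&&\text{in Model C},
\end{align*}
and in both models let $\kappa(x)=\theta(\bar\psi-\psi(x,0))-\lambda$ and $\nu=\lambda-\kappa'$. Heuristically, an individual of large weight $a$ and infectious period $x$ changes the final size by $a\kappa(x)$, and a clique of large weight $b$ changes it by $b\kappa'$. When $A$ and $B$ have finite variances, put
\begin{equation}\label{sigmastar}
\sigma_*^2=\sigma^2+\Var\bigl(\varphi(D,\I)+\kappa'D+\nu A\bigr)+\alpha\Var\bigl(\theta v(H)-\lambda H+\nu B\bigr)+\mu\nu^2 .
\end{equation}

\subsection{Limit theorems}

All results hold under both contact rules unless one is specified. The first extends the limit theorems of \cite{BST} to Models F and~C. It excludes only the case $\Psi(u)\equiv u$, in which $\cD=\cH=1$ and $\cI=\infty$ almost surely.

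\begin{theorem}\label{t:lln}
In Models F and C, suppose that $\Psi$ is not the identity. Then $\PP(|\R|=k)\to\PP(|\mathcal Z^f|=k)$ for every $k$. If $R_*\le1$, then $|\R|/n\Rightarrow0$. If $R_*>1$, then $\rho>0$ and $|\R|/n\Rightarrow T$, where $\PP(T=\rho^b)=\rho=1-\PP(T=0)$.
\end{theorem}

\begin{theorem}\label{t:fixed}
In Model F, suppose that $R_*>1$ and $\Psi(0)>0$, and condition on $\LO$. Under the multiple rule,
\begin{equation}\label{clt}
n^{-1/2}\bigl(|\R|-n\rho_n^b\bigr)\Rightarrow N(0,\sigma^2).
\end{equation}
Under the simple rule, \eqref{clt} holds if $s_n^2=O(n^p)$ for some $p<3/2$, and in every case $|\R|-n\rho_n^b=O_p(\sqrt n)+o_p(s_n)$.
\end{theorem}

The exponent $3/2$ cannot be increased; see Section~\ref{s:ext}. For the random models, let $Q(t)=\min(t,t^2)$ and define $a_n$ by
\[
n\,\E\bigl[Q(A/a_n)+Q(B/a_n)\bigr]=1 .
\]
This is the usual scale for the first absolute moment of a centred sum; cf.\ \cite{Klass}. Since $a_n^2/n=\E[A\min(A,a_n)+B\min(B,a_n)]$, we have $a_n=o(n)$ and $a_n^2/n\to\E A^2+\E B^2\le\infty$. The next theorem is our main result.

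\begin{theorem}\label{t:main}
In Models P and C, suppose that $R_*>1$ and $\Psi(0)>0$, and condition on $\LO$.
\begin{itemize}
\item[(i)] If $\E A^2+\E B^2<\infty$, then $n^{-1/2}(|\R|-n\rho^b)\Rightarrow N(0,\sigma_*^2)$.
\item[(ii)] If $\E A^2+\E B^2=\infty$, then $|\R|-n\rho^b=\Lambda_n+o_p(a_n)$, where
\[
\Lambda_n=\sum_{i\le n}\cen{A_i\kappa(\I_i)}+\kappa'\sum_{j\le\alpha n}\cen{B_j}.
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{c:main}
In Model P, suppose that $R_*>1$, and condition on $\LO$.
\begin{itemize}
\item[(i)] The sequence $(|\R|-n\rho^b)/a_n$ is tight, and no subsequence tends to zero in probability. In particular, $|\R|-n\rho^b=O_p(\sqrt n)$ if and only if $\E A^2+\E B^2<\infty$.
\item[(ii)] Suppose that $\PP(A>t)/\ell_0(t)\to c_A$ and $\PP(B>t)/\ell_0(t)\to c_B$ as $t\to\infty$, where $0<c_A+c_B<\infty$ and $\ell_0$ is regularly varying with index $-p$, $1<p<2$. If $n\ell_0(b_n)\to1$, then $(|\R|-n\rho^b)/b_n\Rightarrow\Xi$, where $\Xi$ has the $p$-stable law given by
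\[
\log\E e^{-t\Xi}=\frac{\Gamma(2-p)}{p-1}\Bigl(c_A\E[\kappa(\I)^p]+\alpha c_B(\kappa')^p\Bigr)t^p\qquad(t\ge0).
\]
\end{itemize}
\end{corollary}

\begin{remark}
When all cliques have size two, Theorem~\ref{t:main}(i) for Model~C is a central limit theorem for epidemics on the configuration model with independent degrees. It assumes $\E D^2<\infty$, where \cite{Ball} assumes bounded degrees. If also $\I=\infty$, then \eqref{sigma} reduces to
\[
\E\bigl[(1+\theta D)^2w^D(1-w^D)\bigr]-2\mu\theta^2w^2(1-w^2),
\]
which is the variance of the giant component in \cite{BN}. In Model~P with constant weights $a,b$ and $\I=\infty$, formula \eqref{sigmastar} reduces to $\theta^2g(w)\{1-g(w)+ab\,g(w)w(1-w)\}$.
\end{remark}

\section{Properties of the fixed point equation}\label{s:local}

Whether a seat belongs to the litter does not depend on the attributes of its own occupant. Hence, for $f\ge0$ and a distinguished seat with infectious period $x$,
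\begin{equation}\label{rankone}
\E\sum_{k\in\text{litter}}f(\cD_k,\cI_k)=m(x)\,\E f(\cD,\cI).
\end{equation}
Also $\Psi'(1)=\E\sum_{k\in\mathcal S}\cD_k$. Interchanging seat $k$ and the distinguished seat shows that $\Psi'(1)=R_*$.

Suppose for the rest of this section that $R_*>1$ and $\Psi(0)>0$. Then $0<w<1$ and $\Psi'(w)<1$. By (A), $g_n\to g$ and $\Psi_n\to\Psi$, with all derivatives, uniformly on compact subsets of $[0,1)$. So $w_n\to w$ and $\theta_n:=1/(1-\Psi_n'(w_n))\to\theta$.

Let $\pi_u^{(n)}$ be the empirical version of $\pi_u$. A seat is counted by $U_h$ exactly when it and all seats that can reach it are sheltered. Therefore
\begin{equation}\label{gPsi}
\E\bigl[U_{\cH+1}/(\cH+1)\bigr]=g(u)\Psi(u)\quad\text{when the types have law }\pi_u .
\end{equation}
Define
\begin{equation}\label{Fn}
F^{(n)}(u)=Ng_n(u)(\Psi_n(u)-u)=\sum_j\E U_{h_j}-\sum_id_iu^{d_i},
\end{equation}
where the types now have law $\pi^{(n)}_u$, and let $Z^{(n)}(u)=\sum_iu^{d_i}+\theta_nF^{(n)}(u)$. Fix $\eps\in(0,1-w)$. For large $n$, uniformly in $u\in[w/4,1-\eps]$,
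\begin{gather}
cn\le F^{(n)}(u)/(w_n-u)\le Cn\qquad(u\ne w_n),\label{slope}\\
Z^{(n)}(u)=n(1-\rho_n^b)+O\bigl(n(u-w_n)^2\bigr).\label{flat}
\end{gather}
The first follows from the convexity of $\Psi_n$. The second holds because the derivative of $Z^{(n)}$ at $w_n$ is $Ng_n(w_n)\{1+\theta_n(\Psi_n'(w_n)-1)\}=0$.

If the types have law $\pi$, then one seat is exposed and sends an arrow to a given other seat with probability $q(\pi)=\int(1-e^{-x})\,\pi(dx,0)$. So, even given the type of one seat,
\begin{equation}\label{expdecay}
\PP(U_h\ne0)\le h(1-q(\pi))^{h-2}\qquad(h\ge2).
\end{equation}
Since $R_*>0$, we have $\PP(\cD\ge1,\cI>0)>0$. Thus $q(\pi_u)$ and, for large $n$, $q(\pi_u^{(n)})$ are bounded away from zero for $u\le1-\eps$. It follows that $v,\psi,\chi$ are bounded and that \eqref{sigma} is finite. We may also differentiate \eqref{gPsi} at $u=w$, one seat at a time. This gives the first of the identities
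\begin{equation}\label{ident}
g(w)\Psi'(w)=\E\bigl[\cD w^{\cD}(\chi(\cI)-1)\bigr],\qquad \bar\psi=\E\bigl[\psi(\cI,0)+w^{\cD+1}\chi(\cI)\bigr];
\end{equation}
the second is the definition of $\bar\psi$.

For a signed measure on types, let $\|\cdot\|$ be the supremum of the absolute masses of the sets $[0,t]\times\{0\}$ and $[0,t]\times\{1\}$, $0\le t\le\infty$.

\begin{lemma}\label{l:lin}
Let $e_n=N\|\pi_w^{(n)}-\pi_w\|+\bigl|\sum_jv(h_j)-\sum_id_iw^{d_i}\bigr|$. Then
\[
n(1-\rho_n^b)=\sum_i\varphi(d_i,x_i)+\theta\sum_jv(h_j)+o(e_n).
\]
\end{lemma}

\begin{proof}
Take $u=w$ in \eqref{Fn}, and replace $\pi_w^{(n)}$ by $\pi_w$ one seat at a time. This gives
\[
\sum_j\E U_{h_j}=\sum_jv(h_j)+N(\pi_w^{(n)}-\pi_w)(\psi_n).
\]
Here $\psi_n(y)$ is an average, over all $N$ seats, of the mean of $U_{h_j}$ given that this seat has type $y$, each other seat having one of the two laws. For fixed $h_j$ and a fixed second coordinate of $y$, each such mean is a polynomial in $e^{-x}$ whose coefficients converge as $n\to\infty$. It is also monotone in $x$ and, by \eqref{expdecay}, at most $Ce^{-ch_j}$. Hence $\psi_n-\psi$ tends to zero uniformly and in total variation. Integration by parts allows us to replace $\psi_n$ by $\psi$ with error $o(e_n)$. It also shows that $F^{(n)}(w)=O(e_n)$.

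By \eqref{slope} and \eqref{flat}, and as $w_n\to w$ and $\theta_n\to\theta$,
\[
n(1-\rho_n^b)=\sum_iw^{d_i}+\theta F^{(n)}(w)+o(e_n).
\]
It remains to substitute $N(\pi_w^{(n)}-\pi_w)(\psi)=\sum_id_i\{\psi(x_i,0)+w^{d_i}\chi(x_i)-\bar\psi\}$.
\end{proof}

\section{Proofs}\label{s:proofs}

Until Section~\ref{s:random} we work with Model~F. We form pairs one at a time. Whichever free stub or free seat we choose on the basis of the past, its partner is uniform among the free objects of the other kind. An individual or clique is \emph{met} once one of its stubs or seats is paired.

By (A), any $\eps n$ individuals own a fraction of the stubs that tends to zero with $\eps$, uniformly for large $n$. The same is true of cliques and seats. So, while at most $\eps n$ pairs have been formed, the following holds up to an error in total variation that tends to zero with $\eps$:
\begin{equation}\label{local}
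\text{a new partner is unmet, and its attributes have the empirical size-biased law.}
\end{equation}
In particular, any fixed number of generations of the epidemic converges in distribution to the corresponding generations of $\mathcal Z^f$. The explored graph is whp a tree, on which the two rules agree. The same applies to the backward process. This proves the first assertion of Theorem~\ref{t:lln} for Model~F.

\subsection{Large outbreaks}

\begin{lemma}\label{l:takeoff}
Suppose that $R_*>1$. Then $\PP(\LO)\to\rho>0$. There is $\eps_1>0$ such that, for each $\eta>0$, there are events $\mathcal T_n\subseteq\{|\R|\ge\eps_1n\}$ and constants $c,C$ with $\liminf\PP(\mathcal T_n)\ge\rho-\eta$ and
\begin{equation}\label{escape}
\PP(\mathcal T_n,\ i\notin\R)\le Ce^{-cd_i},\qquad
\PP(\mathcal T_n,\ \text{the occupant of }s\text{ is not in }\R)\le Ce^{-ch_j}
\end{equation}
for every individual $i$ and every seat $s$ of every clique $j$.
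\end{lemma}

\begin{proof}
The local limit gives $\limsup\PP(\LO)\le\rho$ under either rule. For the remaining claims it suffices to treat the simple rule, which infects fewer individuals. Given the pairing, the contacts of distinct ordered pairs of neighbours are then independent.

Choose $\delta>0$ with $p_0=\PP(\cD\ge1,\cI>\delta)>0$. Call an individual \emph{good} if it has a further clique and its infectious period exceeds $\delta$. By \eqref{rankone}, the mean number of good individuals $r$ generations below a clique entered with infectious period $x$ is $m(x)R_*^{r-1}p_0$.

Fix an integer $m_0$. By the last formula there is $r_0$ such that an individual with fresh attributes has, with some probability $p_1>0$, at least $m_0$ good descendants $r_0$ generations later. If generation $r+1$ of $\mathcal Z^f$ is nonempty, some seat receives an arrow directly from generation $r$. The occupant of the first such seat has fresh attributes. Trying $r=0,r_0+1,2(r_0+1),\dots$ shows that, almost surely on survival, some generation contains $m_0$ good individuals. Hence, with limiting probability at least $\rho-\eta/2$, forming a bounded number of pairs produces $m_0$ \emph{tokens}. A token is a free stub of an individual known to be infected, with infectious period exceeding $\delta$; we allow one token per individual.

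Choose $r$ with $m(\delta)R_*^{r-1}p_0>4$. Then choose $L$ so that this mean still exceeds $4$ when we count only those cases in which the cliques and their members, out to $r$ generations, involve at most $L$ pairs. In a \emph{round} we take a token and reveal its neighbourhood out to $r$ generations. We abandon the round if it would need more than $L$ pairs, or as soon as a new partner has been met before. Otherwise we reveal the contacts in this tree and give a token to each good individual infected in generation $r$.

A round destroys at most two tokens and creates at most $L$. By \eqref{local}, if $\eps$ is small and at most $\eps n$ pairs have been formed, it creates at least $3$ on average. By Azuma's inequality, with probability at least $1-Ce^{-cm_0}$, there are more than $k/2$ tokens after $k$ rounds for every $k\le\eps n/(2L)$. Let $\mathcal T_n$ be the event that the initial tokens are found and this occurs. On $\mathcal T_n$ we finish with at least $\eps_1n$ tokens, where $\eps_1=\eps/(5L)$. For large $m_0$ we have $\liminf\PP(\mathcal T_n)\ge\rho-\eta$. We also have $\liminf\PP(\mathcal T_n)>0$, as the initial tokens are found with probability bounded away from zero. This proves all the claims except \eqref{escape}.

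Apart from a bounded number, the stubs of $i$ have been paired only by being drawn at random. Each of at most $\eps n$ draws selects one with probability at most $2d_i/N$. For small $\eps$, Chernoff's bound shows that half of them are still free, except with probability $Ce^{-cd_i}$. The same applies to the seats of $j$. Only boundedly many contacts towards any one individual have been examined. So, given the whole pairing, an individual that shares cliques with $k$ token holders escapes infection with probability at most $Ce^{-\delta k}$.

The number of tokens that land in $j$ is hypergeometric with mean at least $ch_j$, and the second bound in \eqref{escape} follows. For the first, note that $\PP(\cH\ge1)>0$. So for small $\eps$ there are at least $c_0n$ disjoint couples of free seats, each lying within one clique. Fill $c_1n$ of these couples in turn, with $c_1$ small. Except with probability $Ce^{-cd_i}$, this uses at most half of the free stubs of $i$. Until that many are used, each couple receives a token and a stub of $i$ with conditional probability at least $cd_i/n$. Hence $i$ shares cliques with at least $cd_i$ token holders, except with probability $Ce^{-cd_i}$.
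\end{proof}

\subsection{The exploration and its martingales}

Assume now that $R_*>1$ and $\Psi(0)>0$. Put $\ell=\lceil(\log n)^2\rceil$, and call an individual or clique \emph{large} if its degree or size exceeds $\ell$. We start a new exploration. Each step forms one pair and then reveals all arrows leaving the newly filled seat.
\begin{itemize}
\item[(a)] If the initial infective or a met individual has a free stub, we pair the first such stub with a uniform free seat.
\item[(b)] Otherwise, if a free seat receives an arrow from an individual known to be infected, we pair the first such seat with a uniform free stub.
\end{itemize}
When (a) is unavailable, all contacts between met individuals are known under either rule. An individual is known to be infected if it is reachable through these contacts from the initial infective. Let $\tau$ be the first time at which neither step is available. Every contact made by an individual known to be infected then leads to a met individual, so these individuals form the whole of $\R$.

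Let $\partial$ be the set of individuals that are met by time $\tau$ but are not infected. Let $J$ be the number of seats that have an uninfected occupant and lie in a clique containing a member of $\partial$. Thus $|\partial|\le J$.

\begin{lemma}\label{l:J}
Given $\LO$, whp all large individuals and all members of large cliques are infected. Under the multiple rule $J=0$. Under the simple rule, given $\LO$, $J=O_p(s_n(s_n/n)^{1-\delta})$ for every $\delta\in(0,1)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{escape}. An individual other than the initial infective is first met at a seat that receives an arrow from an infective. This proves the second claim. Under the simple rule, it shows that a member of $\partial$ shares at least two pairs of seats with some other individual.

Put $L=(n/s_n)^{\delta/6}$, which tends to infinity. Let $J_1$ count the seats with uninfected occupant for which the clique size or the occupant's degree exceeds $L$. By \eqref{escape}, $\E[J_1;\mathcal T_n]\le Cne^{-cL}$. Let $J_2$ count the individuals $i$ such that $d_i\le L$, all cliques of $i$ have size at most $L$, and either $i$ has two seats in one clique or another individual has two seats in the cliques of $i$. These two possibilities have probabilities at most $CL^3/N$ and $CL^4s_n^2/N^2$. As $s_n^2\ge N$, we get $\E J_2\le CL^4s_n^2/n$.

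Every member of $\partial$ is counted by $J_2$ or has a seat counted by $J_1$. So the total degree of $\partial$ is at most $L(J_1+J_2)$, and $J\le J_1+L^2(J_1+J_2)=O_p(L^6s_n^2/n)$.
\end{proof}

After $k$ steps there are $M=N-k$ free stubs. Let $S$ be the set of individuals that are not large, not met and not the initial infective. A free seat is \emph{hit} if its clique is large or a revealed arrow points to it. Let $u_k$ be the product of the factors $1-1/M$ over the (b)-steps so far, with $M$ taken before the step. For a parameter $u\in[w/4,u_k]$, put $z=u/u_k$.

For a free stub $e$, let $d_e,x_e$ be the attributes of its owner, and let $\ind_e$ indicate that the owner is in $S$. We write $\av{\cdot}$, $\var$ and $\cov$ for the mean, variance and covariance over a uniform free stub. Let $\pi$ be the law of the following type: choose a uniform free stub $e$, and take $(x_e,1)$ with probability $z^{d_e-1}\ind_e$ and $(x_e,0)$ otherwise.

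As an auxiliary experiment, give the free seats of clique $j$ independent types of law $\pi$, with arrows between them as usual. Let $U_j$ be the number of these seats that are neither hit nor exposed, and are not reachable from a hit or exposed seat. Let $v_j$ be its mean. For a free seat $s$ of $j$, let $\psi_s(y)$ be its mean given that $s$ has type $y$. All of these vanish for large cliques. Define
\begin{gather*}
Y_k(u)=\sum_{i\in S}z^{d_i},\qquad W_k(u)=\sum_{i\in S}d_iz^{d_i},\qquad V_k(u)=\sum_jv_j,\\
F_k=V_k-W_k,\qquad Z_k=Y_k+\theta_nF_k .
\end{gather*}
These are polynomials in $u$ of degree at most $\ell^2$. Heuristically, $Y_k$ predicts the number of survivors, and $F_k$ measures how far the unexplored graph is from satisfying the fixed point equation.

At time $0$, large individuals and large cliques contribute $o(1)$ to the sums in Section~\ref{s:local}, by \eqref{expdecay}. Removing the initial infective from $S$ changes $\pi$ by $O^*(1/n)$ in total variation. Thus, uniformly in $u\in[w/4,1-\eps]$,
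\begin{equation}\label{initial}
Y_0(u)=\sum_iu^{d_i}+O(1),\quad F_0(u)=F^{(n)}(u)+O^*(1),\quad Z_0(u)=Z^{(n)}(u)+O^*(1).
\end{equation}
Choose $\eps_0>0$ so that $W_0(w/4)\ge3\eps_0n$ for large $n$. In the next lemma $\Delta$ denotes the increment in one step, expectations are conditional on the past, and $\doteq$ means equality up to $O^*(1/n)$.

\begin{lemma}\label{l:step}
Consider a step that pairs stub $e$ with seat $s$, such that $M\ge\eps_0n$ before it and $z\le1$ after it.
\begin{itemize}
\item[(i)] In an (a)-step, $S$ and $z$ do not change, and $\Delta\pi=(\pi-\delta_{(x_e,0)})/(M-1)$.
\item[(ii)] In a (b)-step, for coefficients $c_i=O^*(1)$ and a function $f=O^*(1)$ that are held fixed,
\[
\Delta\sum_{i\in S}c_iz^{d_i}\doteq\av{c\,z^{d}\ind}-c_ez^{d_e}\ind_e,\qquad M\Delta\pi(f)\doteq\av{\hat f}-\hat f_e,
\]
where $\hat f_e=f(x_e,0)+d_ez^{d_e-1}\ind_e\{f(x_e,1)-f(x_e,0)\}$.
\item[(iii)] The increments of $Y$, $W$ and $V$ are $O^*(1)$ and have mean $O^*(1/n)$.
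\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because the owner of $e$ is not in $S$. In a (b)-step, $z^d$ is multiplied by $1+d/M+O^*(n^{-2})$ for $d\le\ell$, and the owner of $e$ leaves $S$. This gives the first formula in (ii). The second follows from it, because $Mz$ does not change and
\[
\pi(f)=\av{f(x,0)}+\frac1{Mz}\sum_{i\in S}d_iz^{d_i}\{f(x_i,1)-f(x_i,0)\}.
\]
In particular, $\Delta\pi$ is always $O^*(1/n)$ in total variation, and (iii) holds for $Y$ and $W$.

To treat $v_j$, first update the clique of $s$ with $\pi$ held fixed, and let $\xi$ be the resulting change in its $v_j$. Then update $\pi$. As $v_j$ is multilinear in at most $\ell$ copies of $\pi$, the second change is
\begin{equation}\label{dpi}
\sum_{s'\in j}\Delta\pi(\psi_{s'})+O^*(n^{-2}),
\end{equation}
the sum being over the seats that were free before the step. In the clique of $s$ there is a further error $O^*(1/n)$.

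In the auxiliary experiment, an exposed or hit seat affects $U_j$ only by making the targets of its arrows act as hit seats. Filling a seat in the exploration has the same effect. Hence
\begin{equation}\label{xi}
\E[\xi\mid e,s]=\psi_s(x_e,0)-v_j ,
\end{equation}
where $j$ is the clique of $s$. In an (a)-step each free seat is filled with probability $1/M$, and $\pi(\psi_{s'})=v_j$. So \eqref{xi} and \eqref{dpi} cancel on average, by (i), and $\E\Delta v_j=O^*(n^{-2})$ for every $j$. In a (b)-step the seat $s$ is hit, so $\psi_s(x,0)=\psi_s(x,1)$ and $\E\xi=\pi(\psi_s)-v_j=0$. By (ii), \eqref{dpi} has mean $O^*(n^{-2})$. So $\E\Delta v_j=O^*(n^{-2})$ in all cliques but one, where it is $O^*(1/n)$. Summing over at most $N$ cliques proves (iii).
\end{proof}

Let $\tau^\circ$ be the first $k$ such that $k=\tau$, or $M\le\eps_0n$, or $u_k\le w_n-n^{-1/4}$.

\begin{lemma}\label{l:unif}
Whp $\tau^\circ=\tau$ and, for $X\in\{Y,W,V,F,Z\}$, all $k\le\tau$ and all $u\in[w/4,u_k]$,
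\begin{equation}\label{unif}
X_k(u)-X_0(u)=O^*(\sqrt n),\qquad X_k'(u)-X_0'(u)=O^*(\sqrt n).
\end{equation}
\end{lemma}

\begin{proof}
For fixed $u$, stop $X_k(u)$ at $\tau^\circ$, or just before a step that would take $u_k$ below $u$. This is a stopping time, since the kind of the next step is known in advance. By Lemma~\ref{l:step} and Azuma's inequality, the first estimate holds for the stopped process with probability at least $1-n^{-2}$. Take a union bound over a grid of values of $u$ with mesh $1/n$. The polynomials are $O^*(n)$, so \eqref{markov} extends the estimate to all $u\in[w/4,u_k]$. A second use of \eqref{markov} gives the estimate for derivatives. Thus \eqref{unif} holds whp for $k\le\tau^\circ$.

On this event, at $k=\tau^\circ$, we have $M\ge W_k(w/4)\ge2\eps_0n$. If $u_k\le w_n-n^{-1/4}$, then \eqref{slope}, \eqref{initial} and \eqref{unif} give $F_k(u_k)\ge cn^{3/4}$. But only sheltered seats are counted by $U_j$, so $V_k\le W_k/z$ and $F_k(u_k)\le0$. This contradiction shows that $\tau^\circ=\tau$.
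\end{proof}

Put $u^\circ=w_n-2n^{-1/4}$. For large $n$, Lemma~\ref{l:step} applies with $u=u^\circ$ to every step before $\tau^\circ$. The following lemma is proved in the Appendix.

\begin{lemma}\label{l:var}
Suppose that $J=o_p(\sqrt n)$ given $\LO$. Then, given $\LO$, the conditional variances of the increments of $Z_k(u^\circ)$ up to time $\tau^\circ$ sum to $n\sigma^2+o_p(n)$.
\end{lemma}

\subsection{Proofs of Theorems \ref{t:fixed} and \ref{t:lln}}

\begin{proof}[Proof of Theorem \ref{t:fixed}]
We condition on $\LO$ and work on the events of Lemmas \ref{l:takeoff}, \ref{l:J} and~\ref{l:unif}. There are at least $|\R|-1\ge\eps_1n-1$ steps of kind (b), so $u_\tau\le1-\eps$ for a fixed $\eps>0$.

At time $\tau$ every free stub belongs to $S$, and $|S|=n-|\R|-|\partial|$. Free seats have uninfected occupants, so none lies in a large clique. Any hit seat therefore receives its arrow from $\partial$, and the cliques with hit seats contain at most $J$ free seats. When $u=u_\tau$ we have $z=1$, so every seat is sheltered and $W_\tau=M$. Hence
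\begin{equation}\label{end}
Y_\tau(u_\tau)=n-|\R|+O(J),\qquad F_\tau(u_\tau)=O(J).
\end{equation}
By \eqref{slope}, \eqref{initial} and \eqref{unif}, the second relation gives
\begin{equation}\label{locate}
n|u_\tau-w_n|=O(J)+O^*(\sqrt n).
\end{equation}
Since $\sum_iu^{d_i}$ has Lipschitz constant at most $N$, the first relation now gives
\[
|\R|-n\rho_n^b=O(J)+O^*(\sqrt n).
\]
By Lemma~\ref{l:J} this is $o_p(s_n)$ along any subsequence with $s_n^2\ge n^{5/4}$. Under the multiple rule, or if $s_n^2=O(n^p)$ with $p<3/2$, the same lemma gives $J=o_p(\sqrt n)$. So it remains to prove \eqref{clt} when $J=o_p(\sqrt n)$.

In that case $u_\tau-w_n=O^*(n^{-1/2})$ whp. By \eqref{flat} and \eqref{initial}, $Z_0(u_\tau)=n(1-\rho_n^b)+O^*(1)$. By the derivative estimate in \eqref{unif}, the values of $Z_\tau-Z_0$ at $u_\tau$ and $u^\circ$ differ by $O^*(n^{1/4})$. Thus \eqref{end} yields
\begin{equation}\label{key}
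n\rho_n^b-|\R|=Z_{\tau^\circ}(u^\circ)-Z_0(u^\circ)+o_p(\sqrt n).
\end{equation}

To deal with the conditioning, let $k_1=\lfloor n^{1/4}\rfloor$. If $\mathcal Z^f$ dies out, its exploration takes finitely many steps. So the local limit gives $\limsup\PP(\tau>k_1)\le\rho$. On the other hand, $\tau>k_1$ whp given $\LO$. We may therefore condition on $\{\tau>k_1\}$ instead of $\LO$, and this event is determined by the first $k_1$ steps. Those steps contribute $O^*(n^{1/4})$ to \eqref{key} and to the sum of conditional variances. After them, by Lemma~\ref{l:step}, $Z_{k\wedge\tau^\circ}(u^\circ)$ differs by $O^*(1)$ from a martingale with increments $O^*(1)$. Lemma~\ref{l:var} and the martingale central limit theorem give \eqref{clt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lln} for Model F]
If $R_*\le1$, the backward process dies out almost surely. Now $\E|\R|/n$ is the probability that the initial infective can reach a uniformly chosen individual. This is at most $K/n$ plus the probability that more than $K$ individuals can reach it. Letting $n\to\infty$ and then $K\to\infty$ shows that $\E|\R|/n\to0$.

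If $R_*>1$ and $\Psi(0)>0$, the result follows from Lemma~\ref{l:takeoff} and Theorem~\ref{t:fixed}.

If $R_*>1$ and $\Psi(0)=0$, then $\rho=\rho^b=\PP(D\ge1)$, and the required upper bound on $|\R|$ is immediate. For a lower bound, replace each $x_i$ by $\min(x_i,K)$. For large $K$ the previous case applies. Now $\cI=K$ is constant, so reversing the arrows shows that the forward and backward survival probabilities agree. As $K\to\infty$, the generating functions converge to $\Psi$, and $\Psi(u)<u$ on $(0,1)$. So the fixed point tends to zero, and both survival probabilities tend to $\PP(D\ge1)$.
\end{proof}

\subsection{Proofs of Theorem \ref{t:main} and Corollary \ref{c:main}}\label{s:random}

Let $X_i$ be independent and identically distributed, jointly with the $A_i$, and suppose that $|X_i|\le C(1+A_i)$. Splitting according to whether $A_i\le a_n$, and using Doob's inequality for the first part, gives
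\begin{equation}\label{maximal}
\E\max_{k\le n}\Bigl|\sum_{i\le k}\cen{X_i}\Bigr|\le Ca_n,\qquad \sum_{i\le n}A_i^2=O_p(a_n^2).
\end{equation}
The same holds with $B$ in place of $A$. It also holds with $D$ or $H$ in place of $A$, since $D-A$ and $H-B$ have finite variances. In particular $s_n=O_p(a_n)$; in Model~P this follows by conditioning on the weights. The inequality $Q(t/\sqrt\eps)\le Q(t)/\eps$ shows that $a_{\lceil\eps n\rceil}\le C\sqrt\eps\,a_n$ for fixed $\eps\in(0,1)$ and large $n$.

Let $f_1(d,x)$ be measurable, with $f_1(0,\cdot)$ bounded and with uniformly bounded increments in $d$. Let $f_2(h)$ be bounded, with $f_2(0)=0$. In Model~P put
\[
\dot f_1=\E[f_1(\cD+1,\I)-f_1(\cD,\I)],\qquad \dot f_2=\E[f_2(\cH+1)-f_2(\cH)].
\]
In Model~C put $\dot f_2=-\dot f_1=\E f_2(H)/\E H$. Write $\dot f=\dot f_1+\dot f_2$.

\begin{lemma}\label{l:data}
The data can be constructed together with independent copies $(A_i,D_i,\I_i)$ of $(A,D,\I)$ and $(B_j,H_j)$ of $(B,H)$, and a variable $G_n$ that is asymptotically standard normal given these, so that for all $f_1,f_2$ as above
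\begin{align*}
\sum_if_1(d_i,x_i)+\sum_jf_2(h_j)={}&n\,\E[f_1(D,\I)+\alpha f_2(H)]+\sum_{i\le n}\cen{f_1(D_i,\I_i)-\dot f_1D_i+\dot fA_i}\\
&+\sum_{j\le\alpha n}\cen{f_2(H_j)-\dot f_2H_j+\dot fB_j}+\dot f\sqrt{\mu n}\,G_n+o_p(a_n).
\end{align*}
\end{lemma}

\begin{proof}
In Model~C we have $\dot f=0$ and $\sum_jf_2(h_j)=\dot f_2N+\sum_j(f_2(h_j)-\dot f_2h_j)$. The number of cliques used is $\alpha n+o_p(n)$. Apply \eqref{maximal} to windows of length $\eps n$ on either side of $\alpha n$, and let $\eps\to0$. This shows that the last sum may be replaced by $\sum_{j\le\alpha n}(f_2(H_j)-\dot f_2H_j)$, and that cutting the last clique may be ignored, with error $o_p(a_n)$.

In Model~P let $L_A=\sum_iA_i$ and $L_B=\sum_jB_j$. Given the weights, take independent variables $N\sim\mathcal P(L_AL_B/(\mu n))$, $N_1\sim\mathcal P(L_A)$ and $N_2\sim\mathcal P(L_B)$. Independently, draw an infinite sequence of individuals with probabilities $A_i/L_A$, and one of cliques with probabilities $B_j/L_B$. Let $d_i$ and $h_j$ count appearances among the first $N$ draws. Let $D_i$ and $H_j$ count appearances among the first $N_1$ and $N_2$ draws, respectively. These variables have the required laws, and the pairing is then chosen afresh. With $G_n=(N-L_AL_B/(\mu n))/\sqrt{\mu n}$, we have
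\begin{equation}\label{Nexp}
N=L_A+L_B-\mu n+\sqrt{\mu n}\,G_n+O_p(a_n^2/n).
\end{equation}
All of $N,N_1,N_2$ are $\mu n+O_p(a_n)$.

Consider the draws whose indices lie within $Ca_n$ of $\mu n$. At each of them, the current counts differ from the $D_i$ for only $o_p(n)$ individuals, whose total weight is $o_p(n)$. So the conditional mean of the change in $\sum_if_1$ is, uniformly,
\[
L_A^{-1}\sum_iA_i\{f_1(D_i+1,\I_i)-f_1(D_i,\I_i)\}+o_p(1)=\dot f_1+o_p(1).
\]
The changes are bounded, so their martingale part oscillates by $O_p(\sqrt{a_n})$ over this window. Hence
\[
\sum_if_1(d_i,x_i)=\sum_if_1(D_i,\I_i)+\dot f_1\Bigl(N-\sum_iD_i\Bigr)+o_p(a_n).
\]
The same argument applies to the cliques. Adding the two formulae and using \eqref{Nexp} proves the lemma.
\end{proof}

As $a_n=o(n)$, Lemma~\ref{l:data} shows that (A) holds in probability in both models. By passing to almost surely convergent subsequences, the results for Model~F hold in probability for the conditional law given the data. This completes the proof of Theorem~\ref{t:lln}. It also shows that $\PP(\LO\mid\text{data})\to\rho$ in probability. Consequently, conditioning on $\LO$ changes the law of the data, and of the variables in Lemma~\ref{l:data}, by $o(1)$ in total variation.

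\begin{proof}[Proof of Theorem \ref{t:main}]
We first check that $e_n=O_p(a_n)$ in Lemma~\ref{l:lin}. By \eqref{gPsi},
\[
\alpha\E v(H)=\mu wg(w)=\E[Dw^D],
\]
so Lemma~\ref{l:data} and \eqref{maximal} bound the second term of $e_n$. The first term is at most a constant times the sum of $|\sum_id_i(w^{d_i-1}-g(w))|$ and two expressions of the form
\[
\sup_t\Bigl|\sum_ic_i\{\ind(x_i\le t)-\PP(\I\le t)\}\Bigr|,
\]
with $c_i=d_i$ and $c_i=d_iw^{d_i-1}$. The first sum is $O_p(a_n)$ by Lemma~\ref{l:data}. Given the degrees, each supremum has mean at most $4s_n$, by symmetrization and Doob's inequality.

Now apply Lemma~\ref{l:data} with $f_1=\varphi$ and $f_2=\theta v$. By \eqref{ident}, $\E\varphi(D,\I)=\E[w^D]-\theta\mu wg(w)$, so the leading term is $n(1-\rho^b)$. We claim that $\dot f_1=-\kappa'$ and $\dot f_2=\lambda$. In Model~C this follows from \eqref{gPsi}. In Model~P we have $\E v(\cH+1)=\bar\psi$ and $\E v(\cH)=\psi(0,0)$, so $\dot f_2=\lambda$. Also
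\[
\varphi(d+1,x)-\varphi(d,x)=w^d\{(w-1)\gamma(d,x)+\theta w(\chi(x)-1)\}+\theta(\psi(x,0)-\bar\psi),
\]
and \eqref{ident} gives $\E[w^{\cD}\gamma(\cD,\I)]=\theta g(w)$. Using \eqref{ident} again, $\dot f_1=\theta g(w)(w-1)-\theta wg(w)=-\kappa'$. Therefore
\begin{equation}\label{centre}
\begin{split}
n(\rho^b-\rho_n^b)={}&\sum_{i\le n}\cen{\varphi(D_i,\I_i)+\kappa'D_i+\nu A_i}\\
&+\sum_{j\le\alpha n}\cen{\theta v(H_j)-\lambda H_j+\nu B_j}+\nu\sqrt{\mu n}\,G_n+o_p(a_n).
\end{split}
\end{equation}

If the variances are finite, then $a_n=O(\sqrt n)$ and $s_n^2=O_p(n)$. The three terms of \eqref{centre}, divided by $\sqrt n$, converge to independent normal variables. Theorem~\ref{t:fixed}, applied given the data, supplies a fourth independent normal variable. This proves (i).

Otherwise $\sqrt n=o(a_n)$, and Theorem~\ref{t:fixed} gives $|\R|-n\rho_n^b=o_p(a_n)$. In \eqref{centre} we may now discard all summands of finite variance. The functions $v$ and $\varphi(d,x)-\theta d(\psi(x,0)-\bar\psi)$ are bounded, and $D-A$ and $H-B$ have finite variances. What remains is $-\Lambda_n$, which proves (ii).
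\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
Suppose that the variances are finite. We have $v(0)=0$, $v(1)>0$ and $v(h)\to0$, so $v$ is not affine. Given $B>0$, the variable $H$ has full support. The third term of \eqref{sigmastar} is therefore positive, and (i) follows.

Suppose now that $\E A^2+\E B^2=\infty$. Tightness follows from \eqref{maximal}. In Model~P, $\kappa'>0$, and $\kappa(x)=\theta(\psi(0,0)-\psi(x,0))$ is bounded and positive for $x>0$. Put $\Phi(t)=e^{-t}-1+t$, which lies between positive multiples of $Q(t)$. For fixed $t\ge0$ and $a\to\infty$,
\begin{equation}\label{laplace}
\log\E e^{-t\Lambda_n/a}=n\,\E\Phi(tA\kappa(\I)/a)+\lfloor\alpha n\rfloor\,\E\Phi(t\kappa'B/a)+O(n/a^2).
\end{equation}
With $a=a_n$ and $t>0$, the right-hand side lies between two positive constants for large $n$. Thus $e^{-\Lambda_n/a_n}$ is bounded in $L^2$ and has mean at least $1+c$. No subsequence can tend to $1$ in probability, which proves (i).

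Under the hypotheses of (ii), Karamata's theorem shows that $a_n/b_n$ has a positive finite limit, and that for $t\ge0$
\[
n\,\E\Phi(tA/b_n)\to c_A\int_0^\infty\Phi(ty)\,py^{-p-1}\,dy=c_A\frac{\Gamma(2-p)}{p-1}\,t^p .
\]
The same holds for $B$. By dominated convergence, \eqref{laplace} with $a=b_n$ converges to $\log\E e^{-t\Xi}$. The sequence $\Lambda_n/b_n$ is tight, and this transform determines the law of any limit point. This proves (ii).
\end{proof}

\section{Extensions and limitations}\label{s:ext}

Theorem~\ref{t:main} and Corollary~\ref{c:main}(i) cover every supercritical instance of the model of \cite{BST}. For fixed data under the simple rule we assumed $s_n^2=O(n^p)$ with $p<3/2$. The following example shows that no larger exponent will do.

Let all cliques have size three, and let all infectious periods equal one large finite constant. Give one individual degree about $n^a$, where $3/4<a<1$. Give the others degree one or three, in equal proportions. Then $R_*>1$ and $s_n^2$ has order $n^{2a}$. Consider the cliques in which this hub occupies the first two seats, an individual of degree one occupies the third, and the third seat receives an arrow from the second but not from the first. By Chebyshev's inequality their number is whp of order $n^{2a-1}\gg\sqrt n$. In a large outbreak the hub is whp infected. The occupants of these third seats are then infected under the multiple rule and, unless one is the initial infective, not under the simple rule. The two events $\LO$ agree whp, and \eqref{clt} holds under the multiple rule. Hence it fails under the simple rule.

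We expect that a corrected centring restores \eqref{clt} in such cases, but we have not proved this. The correction is $o_p(s_n)$, so it plays no part in Models P and~C. We have also not studied terms of smaller order than $a_n$. These would be needed to obtain a stable limit when the weights have finite means and tail index one.

\appendix
\section{Proof of Lemma \ref{l:var}}

Throughout, $u=u^\circ$ and $\theta$ stands for $\theta_n$. The functions of Section~\ref{s:final} are replaced by their current versions:
\begin{gather*}
\psi=\frac1M\sum_{s\text{ free}}\psi_s,\qquad \chi(x)=\frac{\psi(x,1)-\psi(x,0)}z,\\
\gamma_i=1+\theta d_i(\chi(x_i)-1),\qquad \beta_i=\gamma_i-\theta\chi(x_i)\qquad(i\in S).
\end{gather*}
For a free stub $e$, put $p_e=\psi(x_e,0)$, $\phi_e=\gamma_ez^{d_e}\ind_e$ and $\zeta_e=\theta p_e+\phi_e$. All of these are $O^*(1)$. Define
\[
\Sigma=\theta^2\sum_j\Var U_j-M\var\zeta+\sum_{i\in S}z^{d_i}\bigl\{d_i\beta_i^2-(d_i-1)(1-z^{d_i})\gamma_i^2\bigr\},\qquad
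\mathcal B=\sum_{i\in S}d_iz^{d_i}\beta_i ,
\]
where $\Var U_j$ refers to the auxiliary experiment. We show that $\Sigma$ is the variance still to come, in the sense that at each step before $\tau^\circ$
\begin{equation}\label{tele}
\Var\Delta Z=-\E\Delta\Sigma+O^*\bigl((1+|\mathcal B|)/n\bigr).
\end{equation}

\emph{The coefficients.} The proof of Lemma~\ref{l:step}(iii) applies to $\psi_{s'}(y)$, regarded as a function of the other seats, given that $s'$ is not filled. So $M\psi(y)$ has increments $O^*(1)$. Up to $O^*(1/n)$, their mean comes from losing the term of the filled seat. Thus $\psi(y)$ has increments $O^*(1/n)$ and, uniformly in $y$,
\begin{equation}\label{dpsi}
M\,\E\Delta\psi(y)\doteq
\begin{cases}0&\text{in an (a)-step},\\ \psi(y)-\psi_s(y)&\text{in a (b)-step at seat }s.\end{cases}
\end{equation}
In a (b)-step, $\psi_s(x,0)=\psi_s(x,1)$ and $M\Delta z\doteq z$. It follows that in both kinds of step $\chi(x)$ has increments $O^*(1/n)$ with mean $O^*(n^{-2})$. We may therefore treat $\gamma_i$ and $\beta_i$ as constants when computing the mean increment of a sum over $S$.

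By Lemma~\ref{l:step}, a sum $\sum_Sc_iz^{d_i}$ has mean increment $\doteq0$. A sum $\sum_Sc_iz^{2d_i}$ has mean increment $\doteq0$ in an (a)-step. In a (b)-step its mean increment is $\doteq M^{-1}\sum_S(2d_i-d_i)c_iz^{2d_i}$. So the last sum in $\Sigma$ has mean increment $\doteq0$ in an (a)-step and $\doteq\av{(d-1)\phi^2}$ in a (b)-step.

The proof of Lemma~\ref{l:step}(iii) also applies to the second moments of the $U_j$, whose sum thus has mean increment $\doteq0$. With $\xi$ as in that proof,
\[
\E\Delta\sum_jv_j^2=\sum_j\bigl\{2v_j\E\Delta v_j+\E(\Delta v_j)^2\bigr\}\doteq\E\xi^2 .
\]
Hence the first term of $\Sigma$ has mean increment $\doteq-\theta^2\E\xi^2$ in both kinds of step.

\emph{An (a)-step with stub $e$.} Up to a predictable term, $\Delta Z\doteq\theta\xi$. By \eqref{xi}, $\E\xi=p_e-\pi(\psi)$. Now $\phi_e=0$ and $\theta\pi(\psi)=\av\zeta-\mathcal B/M$. Therefore
\[
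\Var\Delta Z\doteq\theta^2\E\xi^2-\bigl(\zeta_e-\av\zeta+\mathcal B/M\bigr)^2 .
\]
Removing $e$ from the free stubs changes $M\var\zeta$ by $-(\zeta_e-\av\zeta)^2+O^*(1/n)$. By \eqref{dpsi}, the changes in the other values of $\zeta$ contribute $O^*(1/n)$ on average. This proves \eqref{tele} for an (a)-step.

\emph{A (b)-step at seat $s$.} Put $r_e=\psi_s(x_e,0)$. By Lemma~\ref{l:step}(ii), \eqref{dpi} and \eqref{xi},
\[
\Delta Z\doteq\theta\xi+\av\zeta-\zeta_e,\qquad \E[\xi\mid e]=r_e-\av r,
\]
so
\begin{equation}\label{varb}
\Var\Delta Z\doteq\theta^2\E\xi^2+\var\zeta-2\theta\cov(\zeta,r).
\end{equation}
A sum over free stubs of a term containing $\phi$ is a sum over $S$ with an extra factor $d_i$. Using \eqref{dpsi} and the rules for sums over $S$, we obtain
\begin{align*}
\E\Delta\sum_ep_e&\doteq-\av p+\av{p-r},&\E\Delta\sum_e\phi_e&\doteq0,\\
\E\Delta\sum_ep_e^2&\doteq-\av{p^2}+2\av{p(p-r)},&\E\Delta\sum_ep_e\phi_e&\doteq\av{\phi(p-r)},\\
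\E\Delta\sum_e\phi_e^2&\doteq\av{d\phi^2}.
\end{align*}
Thus $\sum_e\zeta_e$ has mean increment $\doteq-\theta\av r$, and $\sum_e\zeta_e^2$ has mean increment $\doteq\av{\zeta^2}-2\theta\av{\zeta r}+\av{(d-1)\phi^2}$. As $M\var\zeta=\sum_e\zeta_e^2-(\sum_e\zeta_e)^2/M$, this gives
\[
\E\Delta(M\var\zeta)\doteq\var\zeta-2\theta\cov(\zeta,r)+\av{(d-1)\phi^2}.
\]
The last term cancels the mean increment of the last sum in $\Sigma$. Comparison with \eqref{varb} proves \eqref{tele} for a (b)-step.

\emph{Summation.} Differentiating $V_k$ one seat at a time gives $uV_k'(u)=\sum_Sd_i(d_i-1)z^{d_i}\chi(x_i)$. Hence $\mathcal B=uZ_k'(u)$. On $[u^\circ,w_n]$ the polynomial $Z_0$ is within $O^*(n^{1/2})$ of a constant, by \eqref{flat} and \eqref{initial}. So \eqref{markov} gives $Z_0'(u^\circ)=O^*(n^{3/4})$. By \eqref{unif}, whp $\mathcal B=O^*(n^{3/4})$ at all times up to $\tau^\circ$. The increments of $\Sigma$ are $O^*(1)$. By \eqref{tele} and Azuma's inequality, the conditional variances therefore sum whp to
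\[
\Sigma_0-\Sigma_{\tau^\circ}+O^*(n^{3/4}).
\]

By \eqref{expdecay} and (A), the versions of $\psi$ and $\chi$ at time $0$ converge uniformly to those of Section~\ref{s:final}. The three terms of $\Sigma_0/n$ then converge to the three terms of \eqref{sigma}.

Finally, given $\LO$, whp $\tau^\circ=\tau$ and, by \eqref{locate}, $z=1-O^*(n^{-1/4})$ at time $\tau$. At that time all free stubs belong to $S$, so a seat is exposed with probability $O^*(n^{-1/4})$. At most $J=o_p(\sqrt n)$ free seats lie in cliques with a hit seat. It follows that $\sum_j\Var U_j=O^*(n^{3/4})$, and that $\psi(x,1)=\psi_*+O^*(n^{-1/4})$ for some $\psi_*$ not depending on $x$. Since $\psi(x,0)=\psi(x,1)-z\chi(x)$, we get $\zeta_e=\theta\psi_*+\beta_e+O^*(n^{-1/4})$. Moreover $\av\beta=\mathcal B/M+O^*(n^{-1/4})=O^*(n^{-1/4})$. Hence
\[
M\var\zeta=\sum_{i\in S}d_i\beta_i^2+O^*(n^{3/4}),
\]
and $\Sigma_\tau=O^*(n^{3/4})$. This proves the lemma. \qed

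\end{document}
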